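\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{coro}[te]{Corollary}
\newtheorem{defn}[te]{Definition}
\newtheorem{lem}[te]{Lemma}
\numberwithin{equation}{section}

\def\ba{{\boldsymbol a}}\def\bb{{\boldsymbol b}}\def\bc{{\boldsymbol c}}
\def\bg{{\boldsymbol g}}\def\bh{{\boldsymbol h}}\def\bt{{\boldsymbol t}}
\def\bv{{\boldsymbol v}}\def\bw{{\boldsymbol w}}
\def\x{{\boldsymbol x}}\def\y{{\boldsymbol y}}
\def\bal{{\boldsymbol\alpha}}\def\bbe{{\boldsymbol\beta}}\def\bth{{\boldsymbol\theta}}
\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\E{{\mathbb E}}
\def\fA{{\mathfrak A}}\def\M{{\mathfrak M}}\def\m{{\mathfrak m}}
\def\cD{{\mathcal D}}\def\cL{{\mathcal L}}\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}\def\cX{{\mathcal X}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
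\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[The Hasse principle in very thin sets]{The Hasse principle for random homogeneous polynomials in very thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E76, 11P55, 14G12}
\keywords{Homogeneous polynomials, Hasse principle, thin sets}

\begin{abstract}
Let $f_{\ba}$ be the form of degree $d\ge5$ in $n$ variables with coefficient vector $\ba\in\Z^N$, where $N=\binom{n+d-1}{d}$. Consider a set of coefficient vectors having about $A^{N-\theta}$ elements of height at most $A$ and satisfying two non-concentration conditions. We prove that $f_{\ba}(\x)=0$ obeys the Hasse principle for almost all $\ba$ in this set in each of three cases: when $n>d$, $d$ is large and $\theta<N^{1/400}$; when $n>24d$ and $\theta<\frac1{50d}\binom{n-16d}{d}$; and when $\theta<(1-90d^3/n)N$. Flores Galiote and Yeon treated the zeros of one non-singular form, with $n>24d$ and $\theta=O(\log N)$.
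\end{abstract}

\maketitle

\section{Introduction and statement of the results}

We study homogeneous equations whose coefficients are drawn at random from a sparse set. Some notation is needed first. Let $\nu_l(\x)$ be the vector of all monomials of degree $l$ in $\x=(x_1,\ldots,x_n)$. Put $N=\binom{n+d-1}{d}$ and $f_{\ba}(\x)=\langle\ba,\nu_d(\x)\rangle$. For $\fA\subseteq\Z^N$, write
\[
\fA(A)=\{\ba\in\fA:\ |\ba|\le A\},
\]
where $|\cdot|$ is the maximum norm. We say that the Hasse principle holds for \emph{almost all} $\ba\in\fA$ if the proportion of $\ba\in\fA(A)$ for which $f_{\ba}(\x)=0$ satisfies it tends to $1$ as $A\to\infty$. For $\fA=\Z^N$, Poonen and Voloch \cite{PV} conjectured this throughout the Fano range $n>d$. Their conjecture was proved by Browning, Le Boudec and Sawin \cite{BLS} apart from the case of cubic surfaces, which has now been settled by Browning and Zanoli \cite{BZ}.

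Yeon \cite{Y} took $\fA$ to be the set of zeros of a non-singular form of degree $k$ with $2\le k\le d$, and reached the same conclusion for $d\ge14$ and $n\ge32d+17$. Local solubility in these families is treated by Lee, Lee and Yeon \cite{LLY}. Flores Galiote and Yeon \cite{FY} then showed that $d\ge17$ and $n>24d$ suffice. In its general form their theorem requires $N\ge1000n^28^k$. Since $\#\fA(A)$ has order $A^{N-k}$, the sets covered so far have an exponent of growth within $O(\log N)$ of $N$.

Our purpose is to replace $\log N$ by a power of $N$ in the whole Fano range, and by nearly $N$ itself when $n$ is large compared with $d^3$. We require no algebraic structure of $\fA$. Throughout, we suppose that $d\ge5$ and that we are in one of the following three cases, where $d_0$ is a sufficiently large absolute constant:
\begin{equation}\label{cases}
\begin{aligned}
&\text{(a)}\quad n>d\ge d_0, &\qquad \Theta&=N^{1/400};\\
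&\text{(b)}\quad n>24d, & \Theta&=\frac1{50d}\binom{n-16d}{d};\\
&\text{(c)}\quad n>90d^3, & \Theta&=\Bigl(1-\frac{90d^3}{n}\Bigr)N.
\end{aligned}
\end{equation}
Our first theorem concerns all equations that are locally soluble with some room to spare.

\begin{defn}
For $z,\eta>0$, let $\cL(A;z,\eta)$ be the set of $\ba\in\Z^N$ with $|\ba|\le A$ such that
\begin{enumerate}
\item[(i)] $f_{\ba}$ has a real zero $\x$ with $|\x|=1$ and $|\nabla f_{\ba}(\x)|\ge\eta|\ba|$;
\item[(ii)] for each prime $p\le z$, it has a primitive zero $\x\in\Z_p^n$ with $|\nabla f_{\ba}(\x)|_p\ge\eta$;
\item[(iii)] for each prime $p>z$, it is absolutely irreducible modulo $p$.
\end{enumerate}
\end{defn}

\begin{te}\label{count}
Let $\eta>0$, and let $z$ be sufficiently large in terms of $n$ and $d$. In each of the cases \eqref{cases}, the number of $\ba\in\cL(A;z,\eta)$ for which $f_{\ba}$ has no non-trivial rational zero is $O(A^{N-\Theta})$.
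\end{te}

To pass to thin sets, let $\cD(\ba)$ be the discriminant of $f_{\ba}$. This is an irreducible form of degree $n(d-1)^{n-1}$ which vanishes exactly when $f_{\ba}$ is singular.

\begin{defn}\label{spread}
A non-empty set $\fA\subseteq\Z^N$ is \emph{well spread with exponent $\sigma$} if the following hold.
\begin{enumerate}
\item[(i)] The upper limit, as $A\to\infty$, of the proportion of $\ba\in\fA(A)$ with $|\cD(\ba/A)|\le\eta$ tends to $0$ with $\eta$. The same is true for the condition $|\cD(\ba)|_p\le\eta$, for each fixed prime $p$.
\item[(ii)] Uniformly for primes $p\le A$, each residue class modulo $p$ contains $O(p^{-\sigma}\#\fA(A))$ elements of $\fA(A)$.
\end{enumerate}
\end{defn}

\begin{te}\label{thin}
In each of the cases \eqref{cases}, let $\fA$ be well spread with exponent $\sigma>N-\Theta$. Then the Hasse principle holds for almost all $\ba\in\fA$.
\end{te}

\begin{proof}
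Condition (ii) with $A/2<p\le A$ gives $\#\fA(A)\gg A^{\sigma}$. Put $D=dN/(n+d-1)+n$. We have $\sigma>D+2$, since $\Theta\le N/4$ in cases (a) and (b), while $N-\Theta=90d^3N/n$ in case (c). By Lemma \ref{reducible} below, the proportion of $\ba\in\fA(A)$ for which $f_{\ba}$ fails to be absolutely irreducible modulo some prime $p>z$ is
\[
\ll\sum_{z<p\le A}p^{D-\sigma}+A^{D+1-\sigma}\ll z^{-1}+A^{-1}.
\]
Fix a large $z$. By (i), after discarding an arbitrarily small further proportion, we may suppose that $|\cD(\ba/A)|$, and $|\cD(\ba)|_p$ for $p\le z$, are bounded away from zero. By compactness, there is $\eta>0$ such that every remaining $\ba$ with $f_{\ba}=0$ everywhere locally soluble lies in $\cL(A;z,\eta)$. Now apply Theorem \ref{count}, and let $z\to\infty$.
\end{proof}

\begin{coro}\label{examples}
In each of the cases \eqref{cases}, the Hasse principle holds for almost all $\ba$ in each of the following sets.
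\begin{enumerate}
\item The integer zeros of $r$ forms of degree $k\ge2$ that define a non-singular complete intersection having a rational point and not lying in $\cD=0$. Here $N-r>r(r+1)(k-1)2^{k-1}$ and $rk<\Theta$.
\item The integer zeros of a non-singular diagonal form of degree $k\ge3$ having a non-trivial rational zero. Here $N\ge k(k+1)+2$ and $k<\Theta$.
\item The integer points of a rational subspace of codimension less than $\Theta$ not lying in $\cD=0$.
\item The vectors $(\pm t_1^k,\ldots,\pm t_N^k)$ with $t_i\in\Z$, provided that $n>90kd^3$.
\end{enumerate}
When $d\ge17$ and $n>24d$, the conditions involving $\Theta$ in \textup{(1)} and \textup{(2)} may be omitted.
\end{coro}

\begin{proof}
By Lemma \ref{verify} below, these sets are well spread with exponents $N-rk$, $N-k$, the dimension of the subspace, and $N/k$, respectively. So Theorem \ref{thin} applies. For the last assertion, the other hypotheses give $rk<2N^{1/2}$ in (1) and $k<N^{1/2}$ in (2). Since $d!\le(d/2)^d$, we have
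\[
N^{-1}\binom{n-16d}{d}^2\ge\frac{(n-17d)^{2d}}{(n+d)^d\,d!}\ge\Bigl(\frac{98}{25}\Bigr)^d\ge10^4d^2,
\]
and so $\Theta\ge2N^{1/2}$ in case (b).
\end{proof}

A hypersurface of degree less than $N$ cannot lie in $\cD=0$. Thus the case $r=1$ of (1) contains the Hasse principle of \cite{FY} for $d\ge17$, $n>24d$ and $k\le d$. To compare the ranges, take $d=17$ and $n=409$. Then \cite{FY} allows one equation of degree at most $24$, whereas $\Theta>10^{18}$, and we may impose $10^{14}$ quadratic equations or a diagonal equation of degree $10^{14}$. Part (4) concerns sets with only about $A^{N/k}$ elements.

If $n>(d-1)2^d$, the conclusion of Theorem \ref{thin} follows from Birch's theorem \cite{Bi}. Hence the condition $d\ge d_0$ excludes only finitely many Fano pairs $(n,d)$ from that theorem. We have not computed $d_0$ or optimized the exponent $1/400$. Colliot-Th\'el\`ene's conjecture (see \cite{PV}) predicts that Theorem \ref{thin} needs no lower bound on $\sigma$ at all, and this we do not prove. Also, our solutions lie in much larger boxes than those of \cite{FY}, so we do not recover the mean square estimate for small boxes given there.

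As in the work of Br\"udern and Dietmann \cite{BD} and in \cite{Y,FY}, we use the circle method in mean square. However, we average over all $\ba$, and look for solutions of size $X$ equal to a very large power of $A$. The exceptional set is then smaller than the thin set itself. The new ingredient is Lemma \ref{key}, which controls random Weyl sums of this length. It is an archimedean counterpart of the estimate of Ben-Eliezer, Hod and Lovett \cite{BHL} for the bias of random polynomials over $\mathbb F_2$. In case (a) we also use small forms vanishing at a given point, as in \cite{BLS}, and we discard the points at which these behave badly, as do Zanoli \cite{Z} and Browning and Zanoli \cite{BZ}.

\subsection{Notation}
The height of a form is the maximum norm of its coefficient vector. We write $\|\cdot\|$ for the distance to the nearest integer vector in the maximum norm, $e(t)=e^{2\pi\sqrt{-1}\,t}$, and $\sinc t=\sin(\pi t)/(\pi t)$. The symbol $\E_{\ba}$ denotes the average over all $\ba\in\Z^N$ with $|\ba|\le A$. Implied constants may depend on all degrees and dimensions, on $z$, $\eta$ and $\eps$, and on the set $\fA$. We always take $A$ sufficiently large.

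\section{Auxiliary lemmas}
For $X,R\ge1$ and $l\ge1$, define
\[
\M_l(R)=\{\gamma\in\R:\ \|q\gamma\|\le RX^{-l}\ \text{for some integer}\ 1\le q\le R\}.
\]
This set has period $1$, and its intersection with $[0,1]$ has measure $O(R^2X^{-l})$.

\begin{lem}\label{fourier}
Let $A,H,X\ge1$.
\begin{enumerate}
\item[(i)] For every finite complex measure $\mu$ on $\R^N$, one has
\[
\E_{\ba}\Bigl|\int e(\langle\ba,\bth\rangle)\,d\mu(\bth)\Bigr|^2\ll(|\mu|\times|\mu|)\{(\bth,\bth'):\ \|\bth-\bth'\|\le1/A\}.
\]
\item[(ii)] Let $\bbe,\bth\in\R^r$. The number of integers $|y|\le X$ with $\|y\bbe-\bth\|\le1/H$ is
\[
\ll XH^{-r}\#\{\bg\in\Z^r:\ |\bg|\le H,\ \|\langle\bg,\bbe\rangle\|\le1/X\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $Y\ge1$, the weight $\phi_Y(a)=(2Y)^{-1}\sinc^2(a/2Y)$ is $\gg1/Y$ when $|a|\le Y$, and
\[
\sum_{a\in\Z}\phi_Y(a)e(a\theta)=\max\{0,1-2Y\|\theta\|\}.
\]
For (i), insert $\phi_A$ in each coordinate and expand the square. For (ii), put $h=\lceil H/4\rceil$. The function $|h^{-1}\sum_{g=1}^he(gt)|^2$ is $\gg1$ for $\|t\|\le1/H$, and its Fourier coefficients are $O(1/H)$ and supported in $[-H,H]$. Use it to majorize each of the $r$ conditions, and sum over $y$ with weight $X\phi_X(y)$.
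\end{proof}

The first case of the next lemma is a familiar observation of Vinogradov. In the second case it is essential that $R$ occurs only to the first power in the conclusion.

\begin{lem}\label{linear}
Let $\eps>0$, let $X$ be large, and let $1\le Z\le X^{1/3}$. Suppose either that $l=R=1$, or that $l\ge2$, $R\ge1$ and $6R^3<X^{l-1}$. If $\gamma x+\theta\in\M_l(R)$ for at least $X/Z$ integers $|x|\le X$, then $\gamma\in\M_{l+1}(X^{\eps}RZ)$.
\end{lem}

\begin{proof}
Suppose that $l=R=1$. Two of the integers $x$ differ by $O(Z)$, so $\gamma=b/q+\beta$ with $(b,q)=1$, $q\ll Z$ and $|\beta|\le2/(qX)$. If $|\gamma x+\theta-k|\le1/X$ with $k\in\Z$ and $|x|\le X$, then the integer $bx-kq$ equals $-q\theta+O(1)$. Each of its $O(1)$ values determines $x$ modulo $q$ and confines $\beta x$ to an interval of length $2/X$. Hence $X/Z\ll1+(qX|\beta|)^{-1}$, which gives $q|\beta|\ll ZX^{-2}$, as required.

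Suppose now that $l\ge2$. For each of our integers $x$, choose a rational number $r_x$, with denominator $q_x\le R$ in lowest terms, such that
\[
|\gamma x+\theta-r_x|\le R/(q_xX^l).
\]
For any three of them, the integer
\[
q_xq_{x'}q_{x''}\bigl((x'-x'')r_x+(x''-x)r_{x'}+(x-x')r_{x''}\bigr)
\]
has absolute value at most $6R^3X^{1-l}<1$, and so vanishes. Therefore $r_x=r_{x_0}+\rho(x-x_0)$, where $x_0$ is one of our integers and $\rho$ is rational with denominator $q\le2XR^2$. Every $q_x$ divides $qq_{x_0}$. By the divisor estimate, some value $q'$ is taken by $q_x$ for $M\gg X^{1-\eps/2}/Z$ of the integers $x$, and we may assume that $M\ge2$.

For two such integers we have $q\mid q'(x-x')$, so they are at least $q/q'$ apart. The distance $G$ between the extreme ones therefore satisfies
\[
Mq/q'\ll G\le2X\quad\text{and}\quad|\gamma-\rho|\,G\le2R/(q'X^l).
\]
It follows that $q\ll X^{\eps/2}RZ$ and $q|\gamma-\rho|\ll X^{\eps/2}RZX^{-l-1}$.
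\end{proof}

\begin{lem}\label{transfer}
Let $l\ge j\ge2$ and $2R^2<X^{j-1}$. Let $x_1,x_2$ be coprime integers with $1\le x_1\le X$ and $|x_2|\le X$. If $\alpha x_1^tx_2^{l-j-t}\in\M_j(R)$ for $0\le t\le l-j$, then $\alpha\in\M_l((X/x_1)^lR^2)$.
\end{lem}

\begin{proof}
Put $s=l-j$, and choose integers $1\le q_t\le R$ and $b_t$ with $|q_t\alpha x_1^tx_2^{s-t}-b_t|\le RX^{-j}$. The integer $x_1b_tq_{t+1}-x_2b_{t+1}q_t$ has absolute value at most $2R^2X^{1-j}$, and so vanishes. Hence $\alpha'=b_s/(q_sx_1^s)$ satisfies $\alpha'x_2^s=b_0/q_0$. Since $x_1$ and $x_2$ are coprime, $q_0q_s\alpha'$ is an integer. Finally, $q_0q_s|\alpha-\alpha'|\le R^2X^{-j}x_1^{-s}$.
\end{proof}

\begin{lem}\label{dual}
Let $r\ge2$, $\bv\in\Z^r$ and $H\ge1$. There is a subspace $\cR\subseteq\R^r$, spanned by integer vectors of the shape $\gamma\bv+\bw$ with $\gamma\in\R$ and $|\bw|\le1/H$, such that $\cR^{\perp}$ is spanned by integer vectors $\bh$ with $|\bh|\ll H$ and $\langle\bh,\bv\rangle=0$.
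\end{lem}

\begin{proof}
Put $\Gamma=(r!)^{r+1}$ and $K=\{\gamma\bv+\bw:|\gamma|\le\Gamma,\ |\bw|\le1/H\}$. The polar body $K^*$ is given by $\Gamma|\langle\bh,\bv\rangle|+H^{-1}\sum|h_k|\le1$. By Mahler's theorem \cite[Chapter VIII, Theorem VI]{C}, the successive minima of the two bodies satisfy $\lambda_k\lambda^*_{r+1-k}\le r!$.

Choose $\theta\in[(r!)^{-r},1]$ such that no $\lambda_k$ lies in $(\theta/r!,\theta]$. Let $\cR$ be the span of the integer points of $(\theta/r!)K$. Then, for some $\lambda<r!/\theta\le\Gamma$, the body $\lambda K^*$ contains $r-\dim\cR$ independent integer vectors. Their inner products with $\bv$, and with the integer points of $(\theta/r!)K$, are less than $1$ in absolute value. So these inner products vanish.
\end{proof}

\begin{lem}\label{reducible}
Put $D=\binom{n+d-2}{d-1}+n$.
\begin{enumerate}
\item[(i)] There are $O(p^D)$ classes $\ba$ modulo a prime $p$ for which $f_{\ba}$ is not absolutely irreducible modulo $p$.
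\item[(ii)] There are $O(A^{D+1})$ vectors $|\ba|\le A$ for which this happens for some $p>A$.
\item[(iii)] If $p$ is large and $f_{\ba}$ is absolutely irreducible modulo $p$, then the congruence $f_{\ba}(1,\bt)\equiv0\pmod p$ has at least $\frac12p^{n-2}$ non-singular solutions.
\end{enumerate}
\end{lem}

\begin{proof}
Products of two forms of positive degree make up a closed subscheme of $\mathbb A^N_{\Z}$. Its fibres have dimension at most $D$, by the convexity of $\binom{n+l-1}{l}$ in $l$. This gives (i). By Ekedahl's sieve \cite{E}, in the form \cite[Theorem 3.3]{Bh}, the number of $|\ba|\le A$ that reduce into a fixed subscheme of codimension $c\ge2$ modulo some prime $p>M$ is $O(A^NM^{1-c}+A^{N-c+1})$. This gives (ii). Part (iii) is the Lang--Weil estimate \cite{LW}, since only $O(p^{n-3})$ points of the projective hypersurface are singular or have $x_1=0$.
\end{proof}

\begin{lem}\label{verify}
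The four sets in Corollary \ref{examples} are well spread with exponents $N-rk$, $N-k$, the dimension of the subspace, and $N/k$, respectively.
\end{lem}

\begin{proof}
In (3) and (4), condition (i) of Definition \ref{spread} holds because $\cD$ pulls back to a non-zero polynomial in the parameters, whose zero set over each $\Q_v$ has measure zero. Condition (ii) is clear in (3). In (4), the proportion of $0\le t\le A^{1/k}$ with $t^k$ in a given class modulo $p\le A$ is $O(p^{-1}+A^{-1/k})=O(p^{-1/k})$.

Consider (1) and (2), with $r=1$ in the latter. The circle method gives an asymptotic formula for the zeros in any fixed residue class and any dilated box, whose main term is $A^{N-rk}$ times the product of the local densities. For (1) this is Birch's theorem; see \cite{Bi} and \cite[Theorem 1.2]{BH}. For (2) it is the classical consequence of Vinogradov's mean value theorem, stated below. Thus $\#\fA(A)\asymp A^{N-rk}$, and at each place the zeros are equidistributed for the Leray measure on the cone. This cone is geometrically irreducible and does not lie in $\cD=0$. So its intersection with $\cD=0$ is a closed null set, and (i) follows.

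For (ii), put $Y=A/p$ and $\ba=\bb+p\y$, with $|\bb|\le p$ fixed and $|\y|\le2Y$. We must show that there are $O(Y^{N-rk})$ zeros of this shape. In (1), write $\boldsymbol P$ for the system, and take a smooth compactly supported $w\ge0$ equal to $1$ on $[-2,2]^N$. The count is at most $\int_{[0,1]^r}|S(\bal)|\,d\bal$, where
\[
S(\bal)=\sum_{\y}w(\y/Y)\,e(\langle\bal,\boldsymbol P(\bb+p\y)\rangle).
\]
Birch's differencing argument \cite[\S\S2--3 and Lemma 4.3]{Bi} involves only the leading part $\langle p^k\bal,\boldsymbol P(\y)\rangle$, and with a smooth weight it loses no logarithm. His singular locus has dimension at most $r$ here. So for $1\le T\le Y$ we have $S(\bal)\ll Y^NT^{-(N-r)/2^{k-1}}$, unless $\|qp^k\bal\|\ll T^{r(k-1)}Y^{-k}$ for some $1\le q\ll T^{r(k-1)}$. The excepted $\bal$ have measure $O(T^{r(r+1)(k-1)}Y^{-rk})$. Summing over dyadic $T$ gives the required bound.

In (2), put $s=\frac12k(k+1)+1$. Vinogradov's mean value theorem (\cite{BDG}, \cite[Corollary 1.3]{W}) shows that, uniformly in the integers $h_l$, the system
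\[
\sum_{i=1}^s(y_i^l-y_{s+i}^l)=h_l\qquad(1\le l\le k)
\]
has $O(Y^{2s-k(k+1)/2})$ solutions with $|y_i|\le2Y$. The equation $\sum_{i\le s}((b+py_i)^k-(b+py_{s+i})^k)=0$ determines $h_k$ from $h_1,\ldots,h_{k-1}$, and so has $O(Y^{2s-k})$ solutions. Since $N\ge2s$, H\"older's inequality completes the proof.
\end{proof}

\section{A counting problem for monomials}
The following estimate is the heart of the paper. Its strength is that the exponent of $H$ counts monomials rather than variables. For a set $I$ of indices, write $x_I=\prod_{k\in I}x_k$.

\begin{lem}\label{key}
Let $m\ge j\ge2$, $H\ge1$ and $1\le R\le X^{(j-1)/3}$, and suppose that $\gamma\notin\M_j(R)$. For each $j$-element subset $I$ of $\{1,\ldots,m\}$, let $\theta_I$ be real. Let $\cS$ be the set of $\x\in\Z^m$ with $|\x|\le X$ and $\|\gamma x_I-\theta_I\|\le1/H$ for all $I$. Then
\begin{equation}\label{key1}
\#\cS\ll X^{m+\eps}\max_{0\le t\le m}(H/R)^{t/(2j-2)}H^{-\binom{m-t}{j}}.
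\end{equation}
In particular, for each natural number $s$ with $2s(j-1)\le m$, one has
\begin{equation}\label{key2}
\#\cS\ll X^{m+\eps}\Bigl((H/R)^s+H^{-\binom{m-2s(j-1)}{j}}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{key2} is trivial if $H\ge R$, and otherwise follows from \eqref{key1}. To prove \eqref{key1}, let $\kappa>0$ be small in terms of $\eps$ and $m$, and put
\[
Z=X^{-\kappa}(R/H)^{1/(j-1)},\qquad\Delta=X^{-\kappa}Z^{1/2}.
\]
If $\Delta<1$, or if $X$ is bounded, then the term $t=m$ makes \eqref{key1} trivial. So suppose that $X$ is large, $\Delta\ge1$ and $\cS\ne\emptyset$. Note that $1\le Z\le X^{1/3-\kappa}$.

We begin with a standard regularization. For $k=m,m-1,\ldots,1$ in turn, sort the initial segments $(x_1,\ldots,x_{k-1})$ of the surviving elements of $\cS$ into dyadic classes, according to the number of their continuations $x_k$. Keep the class that accounts for the most elements. This produces a set $\cS'\subseteq\cS$ and numbers $\delta_k$ such that each initial segment of length $k-1$ in $\cS'$ has between $\delta_kX$ and $2\delta_kX$ continuations, and
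\begin{equation}\label{tree}
\#\cS\ll(\log X)^m\#\cS'\ll(X\log X)^m\delta_1\cdots\delta_m.
\end{equation}
Choose $\x\in\cS'$ at random by taking each coordinate in turn uniformly among the continuations of the preceding ones. Call the index $k$ \emph{wide} if $\delta_k\ge1/\Delta$.

Let $g$ be a non-zero integer form of degree $j-1$ and height at most $H$, composed of squarefree monomials in variables of wide index. We claim that
\begin{equation}\label{claim}
\operatorname{Prob}\bigl(\|\gamma g(\x)\|\le1/X\bigr)\le j\Delta/Z.
\end{equation}
Put $g_1=g$. For $1\le l<j$, let $k_l$ be the largest index of a variable occurring in $g_l$, and write $g_l=x_{k_l}g_{l+1}+h_l$, where $g_{l+1}\ne0$ and $h_l$ involve only earlier variables. Then $g_j$ is an integer with $1\le|g_j|\le H$. Put $R_l=(X^{\kappa/2}Z)^{l-1}$, and let $E_l$ be the event that $\gamma g_l(\x)\in\M_l(R_l)$.

The event in \eqref{claim} is $E_1$. The event $E_j$ never occurs, because $R_j\le R/H$ and $\gamma\notin\M_j(R)$. Now fix the coordinates preceding $x_{k_l}$, and suppose that $E_{l+1}$, which depends only on these, fails. We have $R_1=1$, and $6R_l^3<X^{l-1}$ for $l\ge2$. So Lemma \ref{linear} shows that $E_l$ holds for fewer than $X/Z$ values of $x_{k_l}$. As $k_l$ is wide, the conditional probability of $E_l$ is at most $\Delta/Z$. Summing over $l$ proves \eqref{claim}.

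Next, let $k$ be a wide index preceded by exactly $w$ wide indices. Given $x_1,\ldots,x_{k-1}$, each continuation $x_k$ satisfies
\[
\|\gamma x_Jx_k-\theta_{J\cup\{k\}}\|\le1/H
\]
for all $(j-1)$-element sets $J$ of earlier wide indices. We apply Lemma \ref{fourier}(ii) to the vector $(\gamma x_J)_J$, and then average over $\x$. On separating the zero form and using \eqref{claim} for the others, we obtain
\[
\delta_k\ll H^{-\binom{w}{j-1}}+\Delta/Z.
\]
But $\Delta/Z=X^{-2\kappa}/\Delta\le X^{-2\kappa}\delta_k$, and so $\delta_k\ll H^{-\binom{w}{j-1}}$.

Suppose that exactly $t$ indices are not wide. Since $\sum_{w<m-t}\binom{w}{j-1}=\binom{m-t}{j}$, we conclude that
\[
\delta_1\cdots\delta_m\ll\Delta^{-t}H^{-\binom{m-t}{j}}.
\]
Substituting this into \eqref{tree} gives \eqref{key1}.
\end{proof}

\section{Bounds for large moduli}
We now set up the circle method. Put $U=A^u$, and choose the parameters in the three cases \eqref{cases} as follows, where $i=\lfloor d/100\rfloor$:
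\[
\begin{array}{lllll}
\text{(a)}&u=\Theta+21,&X=A^{N^{1/120}},&j=2i,&V_1=X^{i+1};\\[2pt]
\text{(b)}&u=\Theta+21,&X=U^{22},&j=d,&V_1=X^{(d-1)/3};\\[2pt]
\text{(c)}&u=2d^2N/n,&X=U^{22},&j=d,&V_1=X^{(d-1)/3}.
\end{array}
\]
In all cases $U\ge A^3$ and $X\ge U^{22}$. Since $X$ is a fixed power of $A$, a factor $X^{\eps}$ may always be replaced by $A$.

For $n>d$ one has $\max\{2^d,(n/d)^d\}\le N\le(6n/d)^d$. Hence, in case (a),
\begin{equation}\label{sizes}
n\le N^{1/10000}\quad\text{and}\quad B:=\binom{\lceil n/4\rceil}{i}\ge(25n/d)^i\ge N^{1/101}.
\end{equation}
In this case we also put
\[
H=A^{1/4},\qquad R_0=U^{13},\qquad\tau=\lceil105nu\rceil.
\]
By \eqref{sizes}, we have
\begin{equation}\label{sizes2}
H^B\ge X^{3d}\quad\text{and}\quad R_0^{\tau^2+1}\le X.
\end{equation}
There are at least $(n/i)^{i-1}\ge N^{1/101}\ge\tau$ monomials of degree $i-1$, and we fix a set $\mathcal T$ of $\tau$ of them.

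Let $L\ge1$ be a constant, to be chosen in Section \ref{final} in terms of $n$ and $z$. Define
\[
\cX_0=\{\x\in\Z^n:\ |\x|\le X,\ x_1\ \text{is prime},\ X/(2L)<x_1\le X/L\}.
\]
In cases (b) and (c), let $\cX$ be the set of $\x\in\cX_0$ satisfying (G1) below. In case (a), we impose all three conditions.
\begin{enumerate}
\item[(G1)] One has $x_1\nmid x_2$.
\item[(G2)] Every real $\gamma$ with $\|\gamma\nu_i(\x)\|\le1/H$ lies in $\M_i(R_0)$.
\item[(G3)] No non-zero integer form supported on $\mathcal T$ and of height at most $R_0^{\tau}$ vanishes at $\x$.
\end{enumerate}
Finally, write $\m(V)=[0,1)\setminus\M_d(V)$, and put
\[
F_{\ba}(\alpha)=\frac1{\#\cX_0}\sum_{\x\in\cX}e(\alpha f_{\ba}(\x)),\qquad\Phi(V)=A^{-\Theta-4}\bigl(UV^{-8}+X^{-2d}\bigr).
\]

\begin{lem}\label{discard}
One has $\#(\cX_0\setminus\cX)\ll U^{-13}\#\cX_0$.
\end{lem}

\begin{proof}
Condition (G1) removes a proportion $O(1/X)$. Condition (G3) removes a proportion $O(R_0^{\tau^2}/X)$, which is acceptable by \eqref{sizes2}.

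Suppose that (G2) fails for $\x$ and some $\gamma$. Then every $\gamma'$ within $H^{-1}X^{-i}$ of $\gamma$ lies outside $\M_i(R_0/2)$ and satisfies $\|\gamma'\nu_i(\x)\|\le2/H$. Let $\pi(\gamma')$ be the proportion of $\x\in\cX_0$ satisfying the last inequality. Then (G2) removes a proportion
\begin{equation}\label{G2}
\ll HX^i\int_{[0,1)\setminus\M_i(R_0/2)}\pi(\gamma')\,d\gamma'.
\end{equation}
We apply \eqref{key2} in degree $i$ to the variables $x_3,\ldots,x_n$, with $s=8$. For $\gamma'\notin\M_i(V)$ and $V\le X^{(i-1)/3}$, this gives $\pi(\gamma')\ll A((H/V)^8+H^{-B})$. By a dyadic dissection, \eqref{G2} is
\[
\ll AH\bigl(H^8R_0^{-6}+H^8X^{i-8(i-1)/3}+X^iH^{-B}\bigr)\ll R_0^{-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{pointwise}
If $U\le V\le V_1$ and $\alpha\in\m(V)$, then $\E_{\ba}|F_{\ba}(\alpha)|^2\ll\Phi(V)$.
\end{lem}

\begin{proof}
By Lemma \ref{fourier}(i), it suffices to bound the proportion of pairs $\x,\y\in\cX$ with $\|\alpha\nu_d(\x)-\alpha\nu_d(\y)\|\le1/A$. We fix $\y$, $x_1$ and $x_2$, and apply Lemma \ref{key} to the remaining $m=n-2$ variables, with $A$ in the role of $H$.

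In case (a), put $R=(2L)^{-d/2}V^{1/2}$, so that $R\le X^{(j-1)/3}$. By (G1) and Lemma \ref{transfer}, one of the numbers $\gamma=\alpha x_1^tx_2^{d-j-t}$ lies outside $\M_j(R)$. We use \eqref{key2} with $s=16$. Since $m-32(j-1)\ge\lceil n/4\rceil\ge2j$, the proportion is $O(A^{17}V^{-8}+A^{1-B})$. This is $O(\Phi(V))$ by \eqref{sizes2}.

In case (b), we use \eqref{key2} with $\gamma=\alpha$, $R=V$ and $s=8$. The proportion is $O(A^9V^{-8}+A^{1-50d\Theta})$. Here $\Theta\ge\binom{8d}{d}/(50d)\ge200$, and so $50d\Theta\ge45du\ge44du+\Theta+5$. This again gives $O(\Phi(V))$.

In case (c), we use \eqref{key1} with $\gamma=\alpha$ and $R=V$. We have $(V/A)^{1/(2d-2)}\ge A^{dN/n}$, while
\[
\binom md-\binom{m-t}d\le t\binom{m-1}{d-1}\le\frac{tdN}n.
\]
Hence the proportion is $O(A^{1-\binom md})$. Finally,
\[
\binom md\ge N\Bigl(1-\frac{d+1}n\Bigr)^d\ge N-\frac{2d^3N}n+5=\Theta+44du+5,
\]
and so the proportion is $O(A^{-\Theta-4}X^{-2d})$.
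\end{proof}

In case (a), a pointwise bound is too weak on $\m(V_1)$. We use the following lemma instead.

\begin{lem}\label{separate}
In case (a), let $\x$ and $\y$ be distinct points of $\cX$. Then there is an integer form $h$ of degree $i$ and height $O(H^2)$ with $h(\y)=0$ and $h(\x)\ne0$.
\end{lem}

\begin{proof}
Suppose not. Apply Lemma \ref{dual} with $\bv=\nu_i(\y)$ and with $H^2$ in place of $H$. The forms spanning $\cR^{\perp}$ then all vanish at $\x$, so that $\nu_i(\x)\in\cR$. Among the vectors spanning $\cR$, choose a maximal family
\[
\bb_k=\gamma_k\nu_i(\y)+\bw_k,\qquad|\bw_k|\le H^{-2}\qquad(1\le k\le t)
\]
that is linearly independent modulo $\nu_i(\y)$.

We first bound $t$, and may suppose for this that $t\ge1$. By (G2), each of the numbers $\sum m_k\gamma_k$ with integers $0\le m_k\le H/t$ lies in $\M_i(R_0)$. These numbers are $\frac12X^{-i}$-separated modulo $1$. For otherwise some integer vector $\sum(m_k-m_k')\bb_k-b\,\nu_i(\y)$, with $b\in\Z$ and not all $m_k=m_k'$, would have norm less than $1$, contrary to independence. But $\M_i(R_0)$ contains only $O(R_0^2)$ points so separated. Hence $H^t\ll R_0^2$, which gives $t\le104u$.

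By (G2) again, there are integers $1\le q_k\le R_0$ and $r_k$ with $|q_k\gamma_k-r_k|\le R_0X^{-i}$. The integer vectors $\bc_k=q_k\bb_k-r_k\nu_i(\y)$ satisfy $|\bc_k|\le2R_0$, and for suitable real $\lambda,\lambda_k$ we have
\begin{equation}\label{span}
\nu_i(\x)=\lambda\nu_i(\y)+\lambda_1\bc_1+\cdots+\lambda_t\bc_t.
\end{equation}
Identify forms with their coefficient vectors. The conditions $\langle x_lg,\bc_k\rangle=0$, for $1\le l\le n$ and $1\le k\le t$, are $nt<\tau$ linear equations for a form $g$ supported on $\mathcal T$. By Cramer's rule they have a non-zero integer solution of height $O(R_0^{nt})$, and (G3) shows that $g(\x)\ne0$. Pairing \eqref{span} with the forms $x_lg$ gives $g(\x)\x=\lambda g(\y)\y$. Thus $\x$ and $\y$ are proportional. Both are primitive by (G1), and both have positive first coordinate. So $\x=\y$, a contradiction.
\end{proof}

\begin{lem}\label{large}
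For every measurable function $\omega$ with $|\omega|\le1$, one has
\[
\E_{\ba}\Bigl|X^d\int_{\m(V_1)}\omega(\alpha)F_{\ba}(\alpha)\,d\alpha\Bigr|^2\ll A^{-\Theta-4}.
\]
\end{lem}

\begin{proof}
In cases (b) and (c), Lemma \ref{pointwise} bounds the left side by $O(X^{2d}\Phi(V_1))$. This suffices, since $UX^{2d}V_1^{-8}=UX^{(8-2d)/3}\le1$ for $d\ge5$.

In case (a), Lemma \ref{fourier}(i) gives the bound
\begin{equation}\label{pairs}
\ll\frac{X^{2d}}{(\#\cX_0)^2}\sum_{\x,\y\in\cX}\operatorname{mes}\{(\alpha,\beta)\in\m(V_1)^2:\ \|\alpha\nu_d(\x)-\beta\nu_d(\y)\|\le1/A\}.
\end{equation}
By (G1), (G2) and Lemma \ref{transfer}, for $\x\in\cX$ and $i\le l\le d$ we have
\begin{equation}\label{lift}
\|\gamma\nu_l(\x)\|\le1/H\quad\Longrightarrow\quad\gamma\in\M_l((2L)^dR_0^2).
\end{equation}

Suppose that $(\alpha,\beta)$ is counted in \eqref{pairs} with $\x\ne\y$, and take $h$ from Lemma \ref{separate}. Pair the vector $\alpha\nu_d(\x)-\beta\nu_d(\y)$ with the products of $h$ and the monomials of degree $d-i$. This gives
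\[
\|\alpha h(\x)\nu_{d-i}(\x)\|\ll H^2/A=H^{-2}.
\]
By \eqref{lift}, there is $1\le q\ll R_0^2$ with $\|qh(\x)\alpha\|\ll R_0^2X^{i-d}$. Since $1\le q|h(\x)|\ll R_0^2H^2X^i$, we find that $\alpha\in\M_d(X^{i+1})$, contrary to $\alpha\in\m(V_1)$.

Thus only the terms $\x=\y$ contribute. For these, \eqref{lift} confines $\alpha-\beta$ to a set of measure $O(R_0^4X^{-d})$. Therefore \eqref{pairs} is $O(R_0^4X^{d-n}\log X)$. This is $O(A^{-\Theta-4})$ by \eqref{sizes2}, because $n>d$.
\end{proof}

\section{Bounds for small moduli}
We next treat the arcs between $U$ and $V_1$, and the complete exponential sums.

\begin{lem}\label{minor}
For every measurable function $\omega$ with $|\omega|\le1$, one has
\[
\E_{\ba}\Bigl|X^d\int_{\m(U)}\omega(\alpha)F_{\ba}(\alpha)\,d\alpha\Bigr|^2\ll A^{-\Theta-4}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{large}, we need only consider $\m(U)\setminus\m(V_1)$. This is covered by the sets $\m(V)\setminus\m(2V)$ with $V=2^hU\le V_1$ and $h\ge0$, which have measure $O(V^2X^{-d})$. By Minkowski's inequality and Lemma \ref{pointwise}, the square root of its contribution is
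\[
\ll\sum_VV^2\Phi(V)^{1/2}\ll A^{-(\Theta+4)/2}\bigl(U^{-3/2}+V_1^2X^{-d}\bigr).
\]
Since $V_1^2\le X^d$, the lemma follows.
\end{proof}

Put $Q=U^4$, and define
\[
S_{\ba}(q)=q^{1-n}\sum_{\substack{1\le b\le q\\(b,q)=1}}\ \sum_{\bt\in(\Z/q\Z)^{n-1}}e\Bigl(\frac bqf_{\ba}(1,\bt)\Bigr).
\]
This is a multiplicative function of $q$, and $|S_{\ba}(q)|\le q$.

\begin{lem}\label{complete}
For all but $O(A^{N-\Theta})$ vectors $|\ba|\le A$, one has
\begin{equation}\label{Sq}
|S_{\ba}(q)|\le q^{-2}\qquad(U<q\le Q^2).
\end{equation}
\end{lem}

\begin{proof}
Let $U<q\le Q^2$ and $(b,q)=1$. When $\M_j$ is defined with $q$ in place of $X$, we have $b/q\notin\M_j(q/2)$. We apply Lemma \ref{fourier}(i) to the inner sum, and retain the conditions coming from the monomials $x_1^{d-j}x_I$ with $I\subseteq\{3,\ldots,n\}$. Lemma \ref{key} then applies with $(q,q/2,A)$ in place of $(X,R,H)$. The three calculations in the proof of Lemma \ref{pointwise} give $\E_{\ba}|S_{\ba}(q)|^2\ll q^2\Phi(q)$. Hence \eqref{Sq} fails for a proportion
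\[
\ll\sum_{U<q\le Q^2}q^6\Phi(q)\ll A^{-\Theta-4}\bigl(1+U^{56}X^{-2d}\bigr)\ll A^{-\Theta}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{count}}\label{final}
We first move the local zeros into the chart $x_1=1$. Let $\ba\in\cL(A;z,\eta)$, and let $\x_{\infty}$ and $\x_p$ $(p\le z)$ be the zeros in the definition of this set. Put $W=\prod_{p\le z}p$. By the Chinese remainder theorem, there is a linear form $\lambda=x_1+c_2x_2+\cdots+c_nx_n$, with integers $0\le c_k<W$, such that $\lambda(\x_p)$ is a unit for each $p\le z$. The forms $\lambda,\lambda+Wx_2,\ldots,\lambda+Wx_n$ share this property and are independent. So one of them has absolute value $\gg1$ at $\x_{\infty}$, and we take it as a new first coordinate.

This unimodular substitution comes from a fixed finite set, and it changes heights by a bounded factor. By Euler's identity, it therefore suffices to count those $|\ba|\le A$ for which $g(\bt)=f_{\ba}(1,\bt)$ has the following properties, where $L$ is a suitable constant.
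\begin{enumerate}
\item[(i)] It has a real zero with $|\bt|\le L/2$ and $|\nabla g(\bt)|\gg|\ba|$.
\item[(ii)] For $p\le z$, it has a zero in $\Z_p^{n-1}$ with $|\nabla g(\bt)|_p\ge\eta$.
\item[(iii)] For $p>z$, the form $f_{\ba}$ is absolutely irreducible modulo $p$.
\end{enumerate}
By Lemma \ref{complete}, we may also assume \eqref{Sq}.

Define a function $\psi$ of period $1$ by
\[
\psi(b/q+\beta)=1-|\beta|X^d/Q\qquad\bigl(q\le Q,\ (b,q)=1,\ |\beta|\le QX^{-d}\bigr),
\]
and by $\psi=0$ elsewhere. These arcs are disjoint, and $X^d\int_0^1\psi\le Q^3$. By Lemma \ref{discard}, replacing $\cX$ by $\cX_0$ changes $X^d\int_0^1\psi F_{\ba}$ by $O(Q^3U^{-13})=O(1/U)$.

Fix a prime $x_1$ in our range, and split $x_2,\ldots,x_n$ into classes modulo $q$. On the arc about $b/q$, the average of $e(\alpha f_{\ba}(\x))$ over these variables equals the product of the normalized complete sum and the normalized integral, with an error $O(AQ^2/X)$. As $x_1>Q$ is prime to $q$, homogeneity shows that the complete sums add up over $b$ to $S_{\ba}(q)$. Since $AQ^5/X\le1/U$, we obtain
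\begin{equation}\label{major}
X^d\int_0^1\psi(\alpha)F_{\ba}(\alpha)\,d\alpha=\mathfrak S_{\ba}\mathfrak J_{\ba}+O(1/U).
\end{equation}
Here $\mathfrak S_{\ba}=\sum_{q\le Q}S_{\ba}(q)$, and $\mathfrak J_{\ba}$ is the average over $x_1$ of
\[
(2X)^{1-n}\int_{[-X,X]^{n-1}}Q\sinc^2\bigl(QX^{-d}f_{\ba}(x_1,\y)\bigr)\,d\y.
\]

By (i) and the implicit function theorem, the set of $|\bt|\le L$ with $|g(\bt)|\le1/(2Q)$ has measure $\gg1/(AQ)$. On substituting $\y=x_1\bt$ and using the positivity of the integrand, we deduce that
\begin{equation}\label{J}
\mathfrak J_{\ba}\gg A^{-1}.
\end{equation}

We turn to $\mathfrak S_{\ba}$. Call a prime power $p^h\le Q$ \emph{bad} if $|S_{\ba}(p^h)|>p^{-2h}$. Any product of pairwise coprime bad prime powers is at most $U$, since otherwise some subproduct would lie in $(U,Q^2]$ and violate \eqref{Sq}. Therefore $|S_{\ba}(q)|\le U^3q^{-2}$ whenever all prime powers dividing $q$ are at most $Q$. It follows that
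\[
\mathfrak S_{\ba}=\prod_{p\le Q}\sigma_p+O(U^3/Q),\qquad\text{where}\quad\sigma_p=\sum_{\substack{h\ge0\\p^h\le Q}}S_{\ba}(p^h).
\]
If $p^h$ is the largest power of $p$ not exceeding $Q$, then $\sigma_p$ equals $p^{-h(n-2)}$ times the number of zeros of $g$ modulo $p^h$. By (ii) and Hensel's lemma, $\sigma_p\gg1$ for $p\le z$. By (iii), Lemma \ref{reducible}(iii) and Hensel's lemma, $\sigma_p\ge\frac12$ for $p>z$. The primes having a bad power have product at most $U$, so by the divisor estimate they contribute $\gg U^{-\eps}$ to the product. For every other prime, $\sigma_p\ge1-1/(p^2-1)$. Since $U^3/Q=1/U\le A^{-3}$, we conclude that
\begin{equation}\label{S}
\mathfrak S_{\ba}\gg A^{-1/2}.
\end{equation}

On $\M_d(U)$ we have $0\le1-\psi\le U/Q$. Hence this set contributes $O(U^3/Q)=O(1/U)$ to $X^d\int_0^1(1-\psi)F_{\ba}$. Now suppose that $f_{\ba}$ has no non-trivial rational zero. Then $\int_0^1F_{\ba}=0$ by orthogonality, and so \eqref{major}, \eqref{J} and \eqref{S} give
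\[
\Bigl|X^d\int_{\m(U)}(1-\psi(\alpha))F_{\ba}(\alpha)\,d\alpha\Bigr|\ge A^{-2}.
\]
By Lemma \ref{minor} and Chebyshev's inequality, this holds for only $O(A^{N-\Theta})$ vectors $|\ba|\le A$. Theorem \ref{count} follows.\qed

\begin{thebibliography}{99}
\bibitem{BHL} I. Ben-Eliezer, R. Hod and S. Lovett, \emph{Random low-degree polynomials are hard to approximate}, Comput. Complexity 21 (2012), 63--81.
\bibitem{Bh} M. Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.
\bibitem{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962), 245--263.
\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.
\bibitem{BH} T. D. Browning and D. R. Heath-Brown, \emph{Forms in many variables and differing degrees}, J. Eur. Math. Soc. 19 (2017), 357--394.
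\bibitem{BLS} T. Browning, P. Le Boudec and W. Sawin, \emph{The Hasse principle for random Fano hypersurfaces}, Ann. of Math. 197 (2023), 1115--1203.
\bibitem{BZ} T. Browning and A. Zanoli, \emph{$99.99\%$ of cubic surfaces have a rational point}, arXiv:2611.33932.
\bibitem{BD} J. Br\"udern and R. Dietmann, \emph{Random Diophantine equations, I}, Adv. Math. 256 (2014), 18--45.
\bibitem{C} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, Berlin, 1997.
\bibitem{E} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.
\bibitem{FY} D. Flores Galiote and K. Yeon, \emph{The Hasse principle for random homogeneous polynomials in thin sets}, arXiv:2506.01291.
\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.
\bibitem{LLY} H. Lee, S. Lee and K. Yeon, \emph{The local solubility for homogeneous polynomials with random coefficients over thin sets}, arXiv:2308.13685.
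\bibitem{PV} B. Poonen and J. F. Voloch, \emph{Random Diophantine equations}, in: Arithmetic of higher-dimensional algebraic varieties, Progr. Math. 226, Birkh\"auser, Boston, 2004, 175--184.
\bibitem{W} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. 118 (2019), 942--1016.
\bibitem{Y} K. Yeon, \emph{The Hasse principle for homogeneous polynomials with random coefficients over thin sets}, arXiv:2305.08035.
\bibitem{Z} A. Zanoli, \emph{Average density of rational points on quartic surfaces}, arXiv:2611.32640.
\end{thebibliography}

\end{document}
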